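\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{prop}{section}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\nm}[1]{\left\| #1 \right\|}
\newcommand{\IP}[1]{\left<#1\right>}
\newcommand{\N}{\nabla}
\newcommand{\bN}{\overline{\nabla}}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\WW}{\mathcal W}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\ff}{\mathfrak f}
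\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\renewcommand{\i}{\sqrt{-1}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Compact $\Spin(7)$ string backgrounds with maximal holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact $\Spin(7)$ manifold with closed, nonzero torsion carries a canonical Bismut parallel vector field, so the holonomy of its Bismut connection lies in $G_2$. We show that this bound is attained on a simply connected manifold, namely $S^2 \times S^3 \times S^3$. The canonical vector field can be made to generate a free circle action, or to have orbits which do not close. Reducing along it, we solve the heterotic $G_2$ system with nontrivial gauge field and exactly one Killing spinor on infinitely many compact simply connected $7$-manifolds. The structures arise by bifurcation from explicit biquotient geometries as the radius of a three-sphere passes a critical value.
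\end{abstract}

\maketitle

\section{Introduction}

A string background is a Riemannian manifold $(M,g)$ with a closed three-form $H$ whose Bismut connection
\begin{align*}
\N = D + \tfrac12 g^{-1} H
\end{align*}
has special holonomy. In dimension eight the basic case is $\Spin(7)$. By a theorem of Ivanov \cite{Iv}, every $\Spin(7)$ structure $\Psi$ is preserved by a unique connection of this form, with a three-form $H_{\Psi}$ which need not be closed. One says that $\Psi$ has \emph{strong torsion} if $dH_{\Psi} = 0$. For $H_\Psi = 0$ one recovers Riemannian holonomy in $\Spin(7)$, where compact examples with full holonomy are due to Joyce \cite{Joyce}.

Nonzero torsion forces a symmetry. Ivanov-Petkov \cite{IP} showed that a strong torsion $\Spin(7)$ structure is a generalized Ricci soliton relative to its Lee form $\theta_{\Psi}$. On a compact manifold it is also a gradient soliton, with potential $f$, and the difference
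\begin{align*}
V = \tfrac76 \theta_{\Psi}^{\sharp} - \N f
\end{align*}
is $\N$-parallel and vanishes only if $H_{\Psi} = 0$. The stabilizer of a vector in $\Spin(7)$ is $G_2$, so this is the largest holonomy group that can occur when $H_{\Psi} \neq 0$. Kennon-Streets \cite{KS} determined the geometry transverse to $V$. It consists of a $G_2$ structure $\varphi$ with skew torsion $H_{\varphi}$, and a closed two-form $F$, which solve the heterotic $G_2$ system with abelian gauge group:
\begin{align} \label{f:heterotic}
d(e^{-f} \star \varphi) = 0, \qquad \tau_0 \equiv \mbox{const} \neq 0, \qquad F \wedge \star \varphi = 0, \qquad d H_{\varphi} + F \wedge F = 0.
\end{align}

The known compact examples are much more special than this theory requires. Those in \cite{IP,KS} are Lie groups with flat Bismut connection. If the torsion is parallel and nonzero, then $M$ is locally a group or the product of $S^3 \times \R$ with a hyperK\"ahler four-manifold \cite{MS,Pap}. The nonflat Bismut-Hermitian-Einstein threefolds of Apostolov-Lahdili-Lee \cite{ALL} and Podest\`a-Raffero \cite{PR} give further examples after taking the product with $T^2$, but the restricted holonomy of these lies in $SU(2)$. We refer to \cite{FF,FF2} for the seven-dimensional theory, to \cite{St} for topological restrictions, and to \cite{Cu} for T-duality. In dimension six a nonzero canonical symmetry does imply further rigidity (\cite{KS} \S 6), and one may ask whether the same happens for $\Spin(7)$. Does the holonomy always reduce further, or does $V$ at least split off a line when it does not? We answer both questions in the negative.

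\begin{thm} \label{t:main} The manifold $S^2 \times S^3 \times S^3$ admits strong torsion $\Spin(7)$ structures whose Bismut connection has holonomy group equal to $G_2$. For some of these the canonical vector field generates a free circle action, and for others its generic orbit is not closed.
\end{thm}

\begin{thm} \label{t:het} There are infinitely many pairwise nonhomeomorphic compact simply connected $7$-manifolds which carry a solution of \eqref{f:heterotic} such that $[F] \neq 0$, and such that the spinors which are parallel for the Bismut connection and annihilated by $F$ form a one-dimensional space.
\end{thm}

To our knowledge the literature contains no earlier compact strong torsion $\Spin(7)$ manifold with holonomy $G_2$ and $H_\Psi \neq 0$. The argument runs as follows.
\begin{enumerate}
\item We describe pairs $(g,H)$ on a circle quotient of $SU(2)^3$ by subbundles of a Courant algebroid, so that $dH = 0$ holds automatically (Lemma \ref{l:reduction}).
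\item We obtain parallel spinors from critical points of a first order functional $\WW$ (Lemma \ref{l:variation}). There is an explicit critical point for each radius of the second factor of $SU(2)^3$.
\item We express the Hessian of $\WW$ through Kostant's cubic Dirac operator. At one radius its kernel modulo gauge is two-dimensional (Proposition \ref{p:kernel}), and a new branch of critical points appears there (Theorem \ref{t:bifurcation}).
\item We show that the holonomy jumps from $T^2$ to $G_2$ along this branch (Theorem \ref{t:holonomy}), and then reduce by the canonical symmetry (\S \ref{ss:reduction}).
\end{enumerate}

\begin{rmk} Several ingredients come from elsewhere. The explicit geometries we start from are asymmetrically gauged WZW models of the kind studied in \cite{PZT}, and we treat them by Courant reduction \cite{BCG}, in the manner of \v{S}evera-Valach \cite{SV}. The functional $\WW$ is a version of the heterotic superpotential of de la Ossa-Larfors-Magill-Svanes \cite{OLMS}, and its gauge theory is close to that of \cite{KSSTV}. The bifurcation argument is that of Crandall-Rabinowitz \cite{CR} in the presence of a circle symmetry. It is perturbative, and does not give the metrics in closed form.
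\end{rmk}

\section{Dimension reduction, Courant algebroids, and Bismut connections} \label{s:courant}

We use Courant algebroids $(E, \IP{\cdot,\cdot}, [\cdot,\cdot], \pi)$ with the Dorfman bracket. Thus $[u, \cdot]$ is a derivation of the bracket and of the pairing, and
\begin{align} \label{f:courant}
[u, fu'] = f[u,u'] + (\pi(u) f) u', \qquad [u,u'] + [u',u] = \pi^* d \IP{u,u'}.
\end{align}
If $E \to M$ is exact, an orthogonal splitting $E = V_+ \oplus V_-$ into a positive and a negative subbundle determines a metric $g$ and a closed three-form $H$. The anchor identifies both $V_{\pm}$ with $TM$. Under these identifications $g$ is a constant multiple of the pairing on $V_+$, and the Bismut connection is $\N_z u = [z,u]_+$ for $z \in V_-$ and $u \in \Gamma(V_+)$, where the subscript denotes orthogonal projection (cf. \cite{GFS} Ch. 2, 3).

\begin{lemma} \label{l:reduction} Let $E \to P$ be an exact Courant algebroid, and let $\kappa$ be a null section such that $[\kappa, \cdot]$ generates a circle action on $E$ which is free on $P$. Suppose $\kappa^{\perp} = V_+ \oplus V_- \oplus \R \kappa$ is an invariant orthogonal splitting, with $V_+$ positive and $V_-$ negative definite. Then
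\begin{enumerate}
\item $M = P/S^1$ inherits a metric $g$ and a closed three-form $H$, and $\pi$ identifies $V_+$ with the pullback of $TM$.
\item $\pi : V_- \oplus \R \kappa \to TP$ is an isomorphism, and the pullback of the Bismut connection is
\begin{align*}
\N_{\pi(z)} u = [z,u]_+, \qquad z \in V_- \oplus \R \kappa, \quad u \in \Gamma(V_+).
\end{align*}
\end{enumerate}
\begin{proof} By (\cite{BCG} Theorem 3.3), $(\kappa^{\perp}/\R\kappa)/S^1$ is an exact Courant algebroid over $M$, with bracket induced by that of invariant sections. The bundles $V_{\pm}$ descend to a splitting of it. This gives item (1) and the first claim of item (2). By \eqref{f:courant} both sides of the formula are tensorial in $z$ and satisfy the Leibniz rule in $u$, so it suffices to compare them on invariant sections. There they agree for $z \in V_-$ by the discussion above, and both vanish for $z = \kappa$.
\end{proof}
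\end{lemma}

\begin{lemma} \label{l:frames} Let $\{e_A\}$ be an orthonormal frame for a nondegenerate subbundle of $E$. Then $c_{ABC} := \IP{[e_A,e_B],e_C}$ is totally skew-symmetric. Furthermore:
\begin{enumerate}
\item If $\dot{e}_A = X_A^B e_B$ with $X_{AB} := \IP{\dot{e}_A, e_B}$ skew, then $\dot{c}_{ABC}$ is the cyclic sum of $\pi(e_A) X_{BC} + X_A^D c_{DBC}$.
\item If $\xi = \xi^C e_C$, then $\IP{[\xi,e_A],e_B} = \xi^C c_{CAB} - \pi(e_A) \IP{\xi,e_B} + \pi(e_B) \IP{\xi,e_A}$.
\end{enumerate}
\begin{proof} Skew-symmetry holds because the pairings $\IP{e_A,e_B}$ are constant. Both formulas follow by expanding with \eqref{f:courant} and its consequence $[fu,u'] = f[u,u'] - (\pi(u')f) u + \IP{u,u'} \pi^* df$.
\end{proof}
\end{lemma}

\begin{ex} \label{e:group} Let $G$ be a compact Lie group with a bi-invariant metric. Let $\mathfrak d = \mathfrak g \oplus \bar{\mathfrak g}$ be the sum of two copies of its Lie algebra, with the sign of the inner product reversed on the second. Let $\pi$ send $x \in \mathfrak g$ to its left-invariant vector field, and $\bar{x} \in \bar{\mathfrak g}$ to minus its right-invariant vector field. Then $E = G \times \mathfrak d$ is an exact Courant algebroid \cite{LM}, with
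\begin{align*}
[u,u'] = [u,u']_{\mathfrak d} + \pi(u) u' - \pi(u') u + \pi^* \IP{du, u'}.
\end{align*}
For a constant section $z$ one has $[z, \cdot] = \pi(z) + \ad_z$.
\end{ex}

\section{Transverse \texorpdfstring{$G_2$}{G2} structures on \texorpdfstring{$SU(2)^3$}{SU(2)3}} \label{s:G2}

In this section we construct a rank seven subbundle of $E$ with a spinor which is parallel in the appropriate sense. We define the functional $\WW$, compute its Hessian at an explicit critical point, and prove that bifurcation occurs.

\subsection{Definitions and structure theorems}

From now on $E$ is as in Example \ref{e:group} with $G = SU(2)^3$, and Haar measure has mass one. Let $Z_i$ be the element of the $i$-th copy of $\mathfrak{su}(2)$ with $\exp(\theta Z_i) = \diag(e^{\i \theta/2}, e^{-\i \theta/2})$. A bi-invariant metric is fixed by positive numbers $a_i$ through $\brs{Z_i}^2 = 1/a_i$. The plane $\Pi_i$ orthogonal to $Z_i$ has an orthonormal basis with
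\begin{align*}
[Z_i,X_i] = Y_i, \qquad [Z_i,Y_i] = -X_i, \qquad [X_i,Y_i] = a_i Z_i.
\end{align*}
A bar denotes the corresponding object in $\bar{\mathfrak g}$. We fix an integer $\ell \geq 3$, put $a_1 = 1$ and $a_3 = 1/(\ell^2-1)$, and treat $a_2$ as a parameter. Set
\begin{align*}
A = a_1 + a_2 + a_3, \qquad \rho = \tfrac12 \sqrt{A}, \qquad \sigma = \frac{a_2(a_1+a_3)}{A}.
\end{align*}
Then $d\sigma/da_2 > 0$, and
\begin{align} \label{f:critical}
\sigma = 2a_3 \quad \mbox{ precisely when } \quad a_2 = a_* := \frac{2\ell^2}{(\ell^2-1)(\ell^2-2)}.
\end{align}
Throughout, $a_2$ is close to $a_*$.

\begin{defn} Let $\ft = \spn\{Z_1,Z_2,Z_3,\bar{Z}_3\}$, and define
\begin{gather*}
\ff = \spn \{ Z_1 - Z_3,\ 2Z_1 - 2Z_2 + \bar{Z}_3 \},\\
O = A^{-1/2} \sum_i a_i Z_i, \qquad \bar{O} = (4a_3 - \sigma)^{-1/2} \left( 2a_3 \bar{Z}_3 - a_2 Z_2 + a_2 A^{-1/2} O \right).
\end{gather*}
Then $\IP{O,O} = 1$, $\IP{\bar{O},\bar{O}} = -1$, and $\ft = \R O \oplus \R \bar{O} \oplus \ff$ orthogonally. In particular $\ff$ is positive definite. Its orthogonal complement in $\mathfrak g \oplus \overline{\mathfrak{su}(2)}_3$ is the sum of the positive and negative definite spaces
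\begin{align*}
U = \Pi_1 \oplus \Pi_2 \oplus \Pi_3 \oplus \R O, \qquad N = \bar{\Pi}_3 \oplus \R \bar{O}.
\end{align*}
We write $\{e_a\} = \{X_i,Y_i,O\}$ and $\{e_{\bar{b}}\} = \{\bar{X}_3,\bar{Y}_3,\bar{O}\}$. These bases identify $U$ and $N$ with Euclidean $\R^7$ and $\R^3$ independently of $a_2$, and repeated indices are summed.
\end{defn}

We give $U$ the $G_2$ structure
\begin{align*}
\varphi_0 = - O \wedge \sum_i X_i \wedge Y_i + \Real \bigwedge_i (X_i + \i Y_i),
\end{align*}
with cross product $\times$. A Cartan subalgebra of its stabilizer is $\ft_0 = \{ \sum x_i Z_i \mid \sum x_i = 0\}$. The spin module is $S = \R \eps_0 \oplus U$, with skew-symmetric Clifford multiplication
\begin{align*}
\gamma(u) \eps_0 = u, \qquad \gamma(u) u' = - \IP{u,u'} \eps_0 + u \times u'.
\end{align*}
We put $\gamma_a = \gamma(e_a)$. The algebra $\ft$ acts on $U$ and $N$ by $\ad$, and on $S$ by the spin lift, in which $Z_i$ acts as $\tfrac12 \gamma(X_i) \gamma(Y_i)$. The subalgebra $\ft_0 \oplus \R \bar{Z}_3$ contains $\ff$ and $\bar{O}$. It fixes $\eps_0$, and its two actions on $U \subset S$ agree.

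If $R$ is a representation of $\ft$ and $z \in \ft$, we let $\LL_z = \pi(z) + z \cdot$ act on $R$-valued functions. We denote by $\Gamma(R)$ the space of smooth functions $G \to R$ which \emph{depend only on the third factor} and are \emph{annihilated by $\LL_z$ for all $z \in \ff$}.

\begin{defn} Given $h \in \Gamma(U \otimes N)$, let $\hat{h}$ be the element of $\mathfrak{so}(U \oplus N)$ with $\hat{h} e_a = h_{a \bar{b}} e_{\bar{b}}$ and $\hat{h} e_{\bar{b}} = h_{a \bar{b}} e_a$. Let $e^h_A = \exp(\hat{h}) e_A$, with structure functions $c^h_{ABC}$. On $S$-valued functions define
\begin{align*}
\DD^h = \gamma_a \pi(e_a^h) + \tfrac{1}{12} c^h_{abc} \gamma_a \gamma_b \gamma_c, \qquad \bN^h_{\bar{b}} = \pi(e^h_{\bar{b}}) + \tfrac14 c^h_{\bar{b} bc} \gamma_b \gamma_c.
\end{align*}
For $\eps \in \Gamma(S)$ set
\begin{align*}
\WW(h,\eps) = \left( \int_G \IP{\eps, \DD^h \eps} \right) \Big/ \left( \int_G \brs{\eps}^2 \right).
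\end{align*}
We omit the superscript when $h = 0$.
\end{defn}

\begin{lemma} \label{l:variation} The following hold.
\begin{enumerate}
\item If $(h,\eps)$ is a critical point of $\WW$ and $\eps$ vanishes nowhere, then $\bN^h (\eps/\brs{\eps}) = 0$.
\item $\DD \eps_0 = \rho \eps_0$, $\DD O = \rho O$ and $\bN \eps_0 = 0$. The pair $(0,\eps_0)$ is a critical point for every $a_2$.
\item Each $\xi \in \Gamma(U \oplus N)$ determines a variation $R_{(h,\eps)} \xi$ of $(h,\eps)$ on which $d\WW$ vanishes. It is a first order linear differential operator in $\xi$, whose coefficients depend smoothly on $a_2$ and the $1$-jet of $(h,\eps)$.
\end{enumerate}
\begin{proof} The integrand $\IP{\eps, \DD^h \eps}$ makes sense for any orthonormal frame. We repeatedly use that $\IP{\eps, \gamma_a \eps} = 0$, so that $\IP{\eps, \gamma_a \gamma_b \gamma_c \eps}$ is totally skew. By Lemma \ref{l:frames}(1) the integrand is unchanged by the infinitesimal rotation
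\begin{align} \label{f:rotation}
\dot{e}_a = X_{ab} e_b, \qquad \dot{\eps} = - \tfrac14 X_{ab} \gamma_a \gamma_b \eps,
\end{align}
since the two terms containing derivatives of $X$ cancel. By the same lemma, under $\dot{e}_a = k_{a \bar{b}} e^h_{\bar{b}}$ with $\eps$ fixed, its variation is
\begin{align} \label{f:firstvar}
k_{a \bar{b}} \IP{\eps, \gamma_a \bN^h_{\bar{b}} \eps}.
\end{align}
By polar decomposition, any variation of the frame $e^h_A$ within $U \oplus N$ is uniquely the sum of one induced by varying $h$ and of rotations of the $e^h_a$ and of the $e^h_{\bar{b}}$ among themselves. Thus at a critical point the integral of \eqref{f:firstvar} vanishes for all $k \in \Gamma(U \otimes N)$. We may take $k_{a \bar{b}} = \langle \eps, \gamma_a \bN^h_{\bar{b}} \eps \rangle$, and so this function is zero. The spinors $\gamma_a \eps$ span $\eps^{\perp}$, and item (1) follows.

For $h = 0$ the only nonzero $c_{abc}$, up to permutation, are $\IP{[X_i,Y_i],O} = a_i A^{-1/2}$. As $\varphi_0(X_i,Y_i,O) = -1$, the product $\gamma(X_i) \gamma(Y_i) \gamma(O)$ fixes both $\eps_0$ and $O$. This gives the two eigenvalue equations. Moreover $\bN_{\bar{b}}$ is $\pi(\bar{X}_3)$, $\pi(\bar{Y}_3)$ or $\LL_{\bar{O}}$, and each kills $\eps_0$. Since $\DD$ is symmetric, item (2) now follows from \eqref{f:firstvar}.

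For item (3), consider the variation
\begin{align} \label{f:gauge}
\dot{e}_A = [\xi, e^h_A], \qquad \dot{\eps} = \pi(\xi) \eps + \tfrac12 (\divg \pi(\xi)) \eps.
\end{align}
For $z \in \ff$ we have $[\xi,z] = -[z,\xi] = 0$, so $\dot{e}_A$ is orthogonal to $\ff$ and takes values in $U \oplus N$. By the Jacobi identity, $\dot{c}_{abc} = \pi(\xi) c^h_{abc}$ and $\pi(\dot{e}_a) = [\pi(\xi), \pi(e^h_a)]$. Hence both integrands in $\WW$ change by a divergence. We obtain $R_{(h,\eps)} \xi$ by decomposing $\dot{e}_A$ as above, and using \eqref{f:rotation} to trade the rotation of the $e^h_a$ for a rotation of $\eps$.
\end{proof}
\end{lemma}

\subsection{The linearized problem}

We regard $\bN$ as a map $\Gamma(S) \to \Gamma(S \otimes N)$, with adjoint $\bN^* y = - \bN_{\bar{b}} y_{\bar{b}}$, and we let $\DD$ act on $\Gamma(S \otimes N)$ componentwise. For a $U$-valued function $u$ put
\begin{align*}
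(du)_{bc} = \pi(e_b) u_c - \pi(e_c) u_b - c_{bce} u_e.
\end{align*}
Let $C$ be the Casimir operator of the third factor, which equals $a_3 j(j+1)$ on matrix coefficients of spin $j$. Item (1) below is Kostant's formula \cite{Ko} for the pair $(\mathfrak g, \ft_0)$.

\begin{lemma} \label{l:kostant} Let $\Delta = C + \sum_i a_i \LL_{Z_i}^2 - \LL_O^2$. Then
\begin{enumerate}
\item $\DD^2 = \Delta + \rho^2$.
\item The operators $\DD$, $\Delta$ and $\bN$ commute with one another, and the last two preserve the splitting $S = \R \eps_0 \oplus U$. On $\Gamma(S)$ one has $\bN^* \bN = \Delta$.
\item For a function $\phi$ and a $U$-valued function $u$,
\begin{align*}
(\DD - \rho)(\phi \eps_0) = (\pi(e_a) \phi) e_a, \qquad (\DD + \rho) u = - (\pi(e_a) u_a) \eps_0 + \tfrac12 (du)_{bc}\, e_b \times e_c.
\end{align*}
\end{enumerate}
\begin{proof} Let $\DD_i = \gamma(X_i) \pi(X_i) + \gamma(Y_i) \pi(Y_i)$. Then $\DD = \sum_i \DD_i + \gamma(O) \LL_O$. The four summands commute with every $\LL_{Z_i}$ and anticommute with each other. Also
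\begin{align} \label{f:Di}
\DD_i^2 = C_i + a_i \left( \LL_{Z_i}^2 + \tfrac14 \right),
\end{align}
where $C_i$ is the Casimir operator of the $i$-th factor. Since $C_1 = C_2 = 0$ on our functions, item (1) follows.

The commutation relations hold because left- and right-invariant vector fields commute and $\DD$ commutes with the action of $\ft$. The splitting is preserved because $\Delta$ and $\bN$ act on $S$ only through $\ft_0$. Next, $\bN^* \bN = C + a_3 \LL_{\bar{Z}_3}^2 - \LL_{\bar{O}}^2$. Writing the inverse of the pairing on $\ft$ in two orthonormal bases shows that
\begin{align*}
\sum_i a_i \LL_{Z_i}^2 - a_3 \LL_{\bar{Z}_3}^2 = \LL_O^2 - \LL_{\bar{O}}^2
\end{align*}
on $\ff$-invariant functions. This proves item (2).

For item (3), the cubic term $\mathfrak c$ of $\DD$ satisfies $\mathfrak c \eps_0 = \rho \eps_0$ and $\mathfrak c \gamma(u) + \gamma(u) \mathfrak c = - \tfrac12 c_{bce} u_e \gamma_b \gamma_c$. Applying the second identity to $\eps_0$ gives $(\mathfrak c + \rho) u = -\tfrac12 c_{bce} u_e\, e_b \times e_c$. The derivative terms are read off from the definition of $\gamma$.
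\end{proof}
\end{lemma}

We use the coordinates $x = (s,y) \in \Gamma(S) \oplus \Gamma(U \otimes N)$ defined by $\eps = \eps_0 + s$ and $h = -2y$. Let $P_U$ denote the projection $S \to U$. We identify $\xi_+ \in \Gamma(U)$ with an element of $\Gamma(S)$, and $\xi_- \in \Gamma(N)$ with $\eps_0 \otimes \xi_- \in \Gamma(S \otimes N)$.

\begin{lemma} \label{l:hessian} The quadratic term of $\WW$ at $x = 0$ is $\IP{x, \HH x}_{L^2}$, and $R_{(0,\eps_0)} = -\tfrac12 \RR$, where
\begin{align*}
\HH(s,y) =&\ \left( (\DD - \rho) s + \bN^* y,\ \ P_U \left( (\DD + \rho) y + \bN s \right) \right),\\
\RR(\xi_+,\xi_-) =&\ \left( (\DD + \rho) \xi_+ + \bN^* \xi_-,\ \ - \bN \xi_+ - (\DD - \rho) \xi_- \right).
\end{align*}
Moreover $\HH \RR = 0$, and both operators commute with $\Delta$.
\begin{proof} The term quadratic in $s$ is $\IP{s, (\DD - \rho)s}$. By \eqref{f:firstvar} the mixed term is $-\IP{h, \bN s} = 2 \IP{y, \bN s}$. Brackets of elements of $N$ are orthogonal to $U$, so $c_{\bar{b} \bar{c} a} = 0$, and Lemma \ref{l:frames}(1) gives
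\begin{align} \label{f:cdot}
\left. \tfrac{d}{dt} \right|_{t=0} c^{th}_{\bar{b} bc} = - (d h_{\bar{b}})_{bc}.
\end{align}
Now $\IP{\eps_0, \gamma_a \gamma_b \gamma_c \eps_0} = - (\varphi_0)_{abc}$. Differentiating \eqref{f:firstvar} and using Lemma \ref{l:kostant}(3), we find that the second derivative of $\WW(th,\eps_0)$ at $t=0$ is $\tfrac12 \IP{h, (\DD + \rho) h}$. The term quadratic in $y$ is therefore $\IP{y, (\DD + \rho) y}$. This gives $\HH$.

For $\RR$ we apply Lemma \ref{l:frames}(2) to \eqref{f:gauge}, noting that $\dot{h}_{a \bar{b}} = - \IP{\dot{e}_a, e_{\bar{b}}}$. For $\xi = \xi_+$ we get $\dot{h} = - \bN \xi_+$ and $\IP{\dot{e}_a,e_b} = -(d\xi_+)_{ab}$, hence
\begin{align*}
\dot{s} = \tfrac12 (\pi(e_a) (\xi_+)_a) \eps_0 - \tfrac14 (d\xi_+)_{ab}\, e_a \times e_b = - \tfrac12 (\DD + \rho) \xi_+.
\end{align*}
For $\xi = \xi_-$ we get $\dot{h} = -(\DD - \rho) \xi_-$. The rotation of the $e_a$ lies in $\ft_0$ and fixes $\eps_0$, so $\dot{s} = -\tfrac12 \bN^* \xi_-$. The last claims follow from Lemma \ref{l:kostant}.
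\end{proof}
\end{lemma}

We next decompose the complexifications of $\Gamma(S)$ and $\Gamma(S \otimes N)$. Consider a function of spin $j$ on which $\LL_{Z_i} = \i p_i$ and $\LL_{\bar{Z}_3} = \i \bar{p}$. Since $Z_1$ and $Z_2$ act only on $S$, we have $p_1, p_2 \in \{\pm \tfrac12\}$. Invariance under $\ff$ means that
\begin{align} \label{f:weights}
p_3 = p_1, \qquad \bar{p} = -2n, \qquad \mbox{where } n := p_1 - p_2 \in \{0, \pm 1\}.
\end{align}
In particular $j$ is an integer. The eigenvalue of $\Delta$ is
\begin{align} \label{f:spectrum}
\delta = a_3 j(j+1) - \sum_i a_i p_i^2 + \tfrac1A \Big( \sum_i a_i p_i \Big)^2 = a_3 j(j+1) - n^2 \sigma.
\end{align}
The weights of $\bar{Z}_3$ on $N$ are $0, \pm 1$. Thus $n \neq 0$ requires $j \geq 2$ in $\Gamma(S)$, and $j \geq 1$ in $\Gamma(S \otimes N)$.

Let $\zeta_{\pm} \in \bar{\Pi}_3 \otimes \mathbb C$ be complex conjugate unit vectors of weights $\pm 1$. The subspace $\mathcal M$ of $\Gamma(S \otimes N) \otimes \mathbb C$ with $(j,n) = (1,1)$ does not depend on $a_2$, and is two-dimensional. Its elements have the form $\eta \otimes \zeta_-$, where $\eta$ has the lowest possible weight $-1$ for $\bar{Z}_3$, so that
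\begin{align} \label{f:lowest}
\pi(\zeta_-) \eta = 0.
\end{align}
Furthermore $\eta = \eta_1 + \eta_2$. Here $\eta_1$ is a spinor of weight $(\tfrac12,-\tfrac12,-\tfrac12)$ times a function of $Z_3$-weight $1$, and $\eta_2$ is a spinor of weight $(\tfrac12,-\tfrac12,\tfrac12)$ times a function of $Z_3$-weight $0$. Restricted to $\ft_0$, these two spinor weights are $(1,0,0)$ and $(0,-1,0)$. Hence $\eta_i$ takes values in $\Pi_i \otimes \mathbb C \subset U \otimes \mathbb C$.

\begin{prop} \label{p:kernel} Let $a_2 = a_*$, and let $\NN$ be the $L^2$-orthogonal complement of $\im \RR \oplus \R(\eps_0,0)$. Then
\begin{enumerate}
\item The kernel of $\HH$ on $\NN$ is $\KK = \{ (0, \Real (b y_0)) \mid b \in \mathbb C \}$, where $y_0 = (\eta_1 + \eta_2) \otimes \zeta_- \in \mathcal M$ has $\eta_1 \neq 0$ and $\eta_2 \neq 0$.
\item On $\NN' = \NN \cap \KK^{\perp}$, the operator $\HH$ is an isomorphism from the $H^{k+1}$ completion to the $H^k$ completion for all $k \geq 0$.
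\item If $\xi \perp \ker \RR$, then $\nm{\xi}_{H^{k+1}} \leq c_k \nm{\RR \xi}_{H^k}$.
\item With $y_0$ fixed, the function $a_2 \mapsto \IP{(0,\Real y_0), \HH (0,\Real y_0)}$ has nonzero derivative at $a_*$.
\end{enumerate}
\begin{proof} We work on one eigenspace of $\Delta$ at a time. By \eqref{f:spectrum} these are finite dimensional, and $\Delta$ may be used in place of $C$ to define the Sobolev norms. By \eqref{f:critical} all eigenvalues $\delta$ are nonnegative. On the $\delta$-eigenspace, $\DD$ and $\bN$ have norm $O(\sqrt{1+\delta})$.

Suppose first that $\delta > 0$ and $\HH(s,y) = (\alpha,\beta)$. Then $(\DD + \rho) y + \bN s = \beta + \nu$ for some $\nu \in \Gamma(N)$. Applying $\DD - \rho$ and using the equation for $\alpha$, we get
\begin{align*}
y = \delta^{-1} \left( \bN \, \bN^* y + (\DD - \rho) \nu \right) + y', \qquad y' := \delta^{-1} \left( (\DD - \rho) \beta - \bN \alpha \right).
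\end{align*}
The first term is the second component of $\RR(-\delta^{-1} \bN^* y, -\delta^{-1} \nu)$. Thus $(s,y)$ is congruent modulo $\im \RR$ to a pair $(s',y')$ with $\HH(s',y') = (\alpha,\beta)$. This forces $s' = \delta^{-1} (\DD + \rho)(\alpha - \bN^* y')$. Consequently
\begin{align*}
\nm{x}_{L^2} \leq c (1+\delta)^{-1/2} \nm{\HH x}_{L^2} \qquad \mbox{for } x \perp \im \RR,
\end{align*}
with $c$ independent of $\delta$.

Similarly, suppose that $\delta > 0$ and $\RR(\xi_+,\xi_-) = (\alpha,\beta)$. For any function $\phi$, viewed as $\phi \eps_0 \in \Gamma(S)$, the pair $((\DD - \rho) \phi, -\bN \phi)$ lies in $\ker \RR$. Subtracting this pair with $\phi = -\delta^{-1} \bN^* \xi_-$, we may assume that $\bN^* \xi_- = 0$. The equation $\beta = -\bN \xi_+ - (\DD - \rho) \xi_-$ then gives
\begin{align*}
\xi_+ = -\delta^{-1} \bN^* \beta, \qquad \xi_- = - \delta^{-1} (\DD + \rho)(\beta + \bN \xi_+).
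\end{align*}
Since the kernel of $\Delta$ is finite dimensional, item (3) follows.

Now let $\delta = 0$, so that either $j = n = 0$, or $j = 1$ and $n = \pm 1$. The first case contributes $(\eps_0,0)$, $(O,0)$ and $(0, O \otimes \bar{O})$. Of these, $(O,0) = \RR(O,0)/2\rho$ is orthogonal to $\NN$, and $(0,O \otimes \bar{O})$ is an eigenvector of $\HH$ with eigenvalue $2\rho$.

The second case contributes the real parts of elements of $\mathcal M$. These lie in $\NN$, since neither $\Gamma(U)$ nor $\Gamma(N)$ has a component with $j = 1$ and $n \neq 0$. By \eqref{f:lowest}, $\HH$ acts on $\mathcal M$ as $\DD + \rho$ for every $a_2$, and there $\DD = \DD_3 + \gamma(O) \LL_O$. The operator $\DD_3$ interchanges the lines containing $\eta_1$ and $\eta_2$, and $\DD_3^2 = 2a_3 \neq 0$ by \eqref{f:Di}. The operator $\gamma(O) \LL_O$ preserves both lines and anticommutes with $\DD_3$. So $\DD$ is traceless on $\mathcal M$, and neither line is an eigenspace. The eigenvalues of $\HH$ on $\mathcal M$ are therefore
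\begin{align*}
\rho \pm \sqrt{\rho^2 + 2a_3 - \sigma}.
\end{align*}
The lower one vanishes at $a_*$, with derivative $(2\rho)^{-1} d\sigma/da_2 > 0$. This proves items (1) and (4). Item (2) follows from the estimate for $\delta > 0$, since $\HH$ is symmetric and preserves $\NN'$.
\end{proof}
\end{prop}

\subsection{Bifurcation}

\begin{thm} \label{t:bifurcation} For small $\brs{t}$ there exist $a_2(t) = a_* + O(t^2)$ and smooth critical points $(h_t,\eps_t)$ of $\WW$ at the parameter $a_2(t)$. They depend smoothly on $t$ in $C^3$, and in that norm
\begin{align*}
h_t = -2t \Real y_0 + O(t^2), \qquad \eps_t = \eps_0 + O(t^2).
\end{align*}
\begin{proof} Fix $k \geq 5$, and keep $\NN$, $\NN'$, $\KK$ and $\RR$ fixed at the parameter $a_*$. The $L^2$ gradient of $\WW$ is a smooth map from $H^{k+1}$ to $H^k$ near $x = 0$, and it depends smoothly on $a_2$. By Proposition \ref{p:kernel}(2) and the implicit function theorem, for $(x_0,a_2) \in \KK \times \R$ near $(0,a_*)$ there is a unique small $\psi(x_0,a_2) \in \NN'$ such that the gradient at $x_0 + \psi$ is orthogonal to $\NN'$. We have $\psi(0,a_2) = 0$ by Lemma \ref{l:variation}(2), and $\partial_{x_0} \psi(0,a_*) = 0$. Critical points of
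\begin{align*}
\Phi(x_0,a_2) = \WW(x_0 + \psi(x_0,a_2))
\end{align*}
in the variable $x_0$ are critical points of $\WW$ restricted to $\NN$.

The circle generated by $\bar{Z}_3$ preserves the whole construction, and acts on $\KK$ by nontrivial rotations. Hence $\Phi$ depends only on $\brs{x_0}$ and $a_2$. Put $x_1 = (0,\Real y_0)$. Then $\partial_t \Phi(t x_1, a_2) = t \Theta(t,a_2)$, where $\Theta$ is smooth and even in $t$, and
\begin{align*}
\Theta(0,a_2) = 2 \IP{x_1, \HH x_1} + O((a_2 - a_*)^2).
\end{align*}
By Proposition \ref{p:kernel}(4) the equation $\Theta = 0$ has a smooth even solution $a_2(t)$ with $a_2(0) = a_*$. We obtain critical points $x_t = t x_1 + O(t^2)$ of $\WW$ restricted to $\NN$, and we let $(h_t,\eps_t)$ be the corresponding fields.

We claim that these are unconstrained critical points. The gradient at $x_t$ has the form $\RR \xi + b(\eps_0,0)$ with $\xi \perp \ker \RR$ and $b \in \R$, and the two summands are orthogonal. By Lemma \ref{l:variation}(3) and the invariance of $\WW$ under scaling of $\eps$, the gradient is orthogonal to $-2 R_{(h_t,\eps_t)} \xi + b(\eps_t,0)$. By Lemma \ref{l:hessian} this says that
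\begin{align*}
0 = \nm{\RR \xi}_{L^2}^2 + b^2 + O(t) \left( \nm{\xi}_{H^1}^2 + b^2 \right).
\end{align*}
By Proposition \ref{p:kernel}(3), $\xi = 0$ and $b = 0$ for small $t$, as claimed.

It remains to show that $x_t$ is smooth. On $SU(2)$ it solves a first order quasilinear system, consisting of the Euler-Lagrange equations, the equation $\RR^* x = 0$, and the equations $\LL_z x = 0$ for $z \in \ff$. We check that the symbol is injective at $x = 0$ and $a_2 = a_*$. For a covector $\chi \neq 0$ which does not annihilate $\pi(\ff)$ this is clear. Otherwise $\pi^* \chi$ is a nonzero null vector of $U \oplus N$, so its two components have the same nonzero length. The symbols of $\DD$ and $\bN$ then satisfy the identities of Lemma \ref{l:kostant} with $\rho = 0$ and with $\Delta$ a positive number. The computation for $\delta > 0$ above shows that the kernel of the symbol of $\HH$ is the image of the symbol of $\RR$. Thus the system is overdetermined elliptic for small $t$, and elliptic regularity applies.
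\end{proof}
\end{thm}

\section{Strong torsion \texorpdfstring{$\Spin(7)$}{Spin(7)} structures} \label{s:Spin7}

In this section we turn the critical points of Theorem \ref{t:bifurcation} into $\Spin(7)$ structures, compute their holonomy, and reduce by the canonical symmetry.

\subsection{Definitions and structure theorems}

\begin{defn} \label{d:M} Let $\kappa = Z_1 - Z_3 + \ell \bar{Z}_1$. It is null by the choice of $a_1$ and $a_3$. It generates the free circle action
\begin{align*}
\lambda \cdot (g_1,g_2,g_3) = (\lambda^{-\ell} g_1 \lambda,\ g_2,\ g_3 \lambda^{-1}),
\end{align*}
where $U(1) \subset SU(2)$ is the diagonal subgroup. We set $M = G/S^1$. For $\beta \in [-1,1]$ let
\begin{align*}
v = 2Z_1 - 2Z_2 + \bar{Z}_3 + \tfrac{2}{\ell} \bar{Z}_1 + \beta \bar{Z}_2.
\end{align*}
Then $\IP{v,\kappa} = 0$. At $a_2 = a_*$ we have $\IP{v,v} = \ell^2 - 1 - \beta^2/a_*$, which is positive since $2/a_* < \ell^2 - 1$. Let $w$ span the orthogonal complement of $v$ in $\spn\{v,\bar{Z}_2\}$, so that $\IP{w,w} < 0$. Let $U^t$ and $N^t$ be the bundles spanned by the $e_a^{h_t}$ and the $e_{\bar{b}}^{h_t}$, and define, at the parameter $a_2(t)$,
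\begin{align*}
V_+ = U^t \oplus \R v, \qquad V_- = N^t \oplus \R w \oplus \bar{\Pi}_1 \oplus \bar{\Pi}_2.
\end{align*}
\end{defn}

Projection to the third factor shows that $M = M^5 \times S^3$, where $M^5$ is an $S^3$-bundle over $S^2$. Its structure group acts through the simply connected group $SU(2) \times SU(2)$, so the bundle is trivial. Hence $M \cong S^2 \times S^3 \times S^3$.

\begin{prop} \label{p:structure} For small $\brs{t}$, the bundles $V_{\pm}$ define a pair $(g,H)$ on $M$ whose Bismut connection preserves the vector field induced by $v$ and a $G_2$ structure $\varphi$ on its orthogonal complement. If $\mu$ is the unit one-form dual to this vector field, then $\Psi_{t} = \mu \wedge \varphi + \star_{\varphi} \varphi$ is a strong torsion $\Spin(7)$ structure with $H_{\Psi_t} = H$.
\begin{proof} Write $(h,\eps) = (h_t,\eps_t)$. The vectors $\kappa$, $v$, $w$ lie in $\ff^+ = \ff \oplus \spn\{\bar{Z}_1,\bar{Z}_2\}$, which is orthogonal to $U \oplus N$. Therefore $\kappa^{\perp} = V_+ \oplus V_- \oplus \R \kappa$ orthogonally. For $z \in \ff^+$ the invariance of $h$ and $\eps$ gives
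\begin{align} \label{f:equivariance}
[z, e_A^h] = \exp(\hat{h}) \ad_z e_A, \qquad \LL_z \eps = 0.
\end{align}
In particular $[z,\cdot]$ preserves $V_{\pm}$, and Lemma \ref{l:reduction} applies.

For a section $z$ of $V_- \oplus \R \kappa$, the bracket $[z,v] = -[v,z]$ is again such a section. So $v$ is parallel, and $\N$ preserves $U^t$. In the frame $e_a^h$, the induced derivative of $\eps$ along $\pi(z)$ is
\begin{align*}
\pi(z) \eps + \tfrac14 \IP{[z,e_b^h],e_c^h} \gamma_b \gamma_c \eps.
\end{align*}
For $z = \kappa$ and $z = w$ this vanishes by \eqref{f:equivariance}. For $z \in \bar{\Pi}_1 \oplus \bar{\Pi}_2$ it vanishes because all the data depend only on $g_3$. For $z = e^h_{\bar{b}}$ it equals $\bN^h_{\bar{b}} \eps$. By Lemma \ref{l:variation}(1), the unit spinor $\eps/\brs{\eps}$ is therefore parallel. It defines a parallel $G_2$ structure on $U^t$, which descends to $M$. Thus $\N \Psi_t = 0$, and $H = H_{\Psi_t}$ by the uniqueness statement in \cite{Iv}.
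\end{proof}
\end{prop}

\begin{thm} \label{t:holonomy} Fix $\ell$ and $\beta$. The Bismut connection of $\Psi_t$ has
\begin{enumerate}
\item holonomy group $T^2$ for $t = 0$,
\item holonomy group $G_2$ for all sufficiently small $t \neq 0$.
\end{enumerate}
\begin{proof} The frame $e_a^{h_t}$ identifies $U^t$ with the trivial bundle $G \times U$. The pullback of the Bismut connection becomes $d + \cA_t$, where
\begin{align*}
\IP{\cA_t(\pi(z)) e_a, e_b} = \IP{[z,e_a^{h_t}],e_b^{h_t}}, \qquad z \in V_- \oplus \R \kappa.
\end{align*}
We expand $\cA_t = \cA_0 + t \cA_1 + O(t^2)$ in $C^1$. Since $M$ is simply connected and the circle fibers are connected, the holonomy groups on $M$ and on $G$ are connected and equal.

At $t = 0$, $\cA_0(\pi(z))$ is the adjoint action of the $\mathfrak g$-component of $z$. This component lies in $\ft_0$, and it vanishes for $z \in \bar{\Pi}_i$. Hence the curvature evaluated on $\pi(\bar{X}_i), \pi(\bar{Y}_i)$ is $-a_i \cA_0(\pi(\bar{Z}_i))$. At the identity of $G$, the vectors $\pi(\bar{Z}_i)$ span the Lie algebra of the maximal torus, which contains $\pi(\kappa)$ and $\pi(\bar{O})$. So the span of the curvature at the identity contains the $\mathfrak g$-components of $\kappa$ and $\bar{O}$. These are nonzero, and they are orthogonal because $Z_1 - Z_3 \in \ff$. They therefore span $\ft_0$, which proves item (1).

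Next we compute part of $\cA_1$. We have $h_t = t \dot{h} + O(t^2)$, where $\dot{h} = -2 \Real y_0$. Differentiating the identity $\cA_t(\pi(e_{\bar{b}}^{h_t})) e_b = c^{h_t}_{\bar{b} bc} e_c$ and using \eqref{f:cdot} and $\cA_0 O = 0$ gives
\begin{align*}
\cA_1(\pi(e_{\bar{b}})) O = - (d \dot{h}_{\bar{b}})(O,\cdot) = - (\pi(O) + \ad_O) \dot{h}_{\bar{b}}.
\end{align*}
The second equality holds because $\dot{h}_{\bar{b}}$ is orthogonal to $O$. Note that here $O$ acts on $U$ by the adjoint representation, rather than on $S$. For this action $\eta_1$ has total weight $(1,0,1)$ and $\eta_2$ has total weight $(0,-1,0)$. Contracting with $\zeta_+$, we obtain
\begin{align} \label{f:A1}
\cA_1(\pi(\zeta_+)) O = \i A^{-1/2} \left( (a_1+a_3) \eta_1 - a_2 \eta_2 \right).
\end{align}

Suppose that item (2) fails along a sequence $t \to 0$. By the classification of maximal subalgebras of $\mathfrak g_2$ \cite{Dy}, each holonomy algebra in the sequence lies in a copy of $\mathfrak{su}(3)$, of $\mathfrak{so}(4)$, or of the irreducible $\mathfrak{so}(3)$. The last case occurs only finitely often. Otherwise, passing to the limit in the curvature at the identity would place $\ft_0$ inside a copy of $\mathfrak{so}(3)$. In the other two cases there is a parallel subbundle $L_t \subset G \times U$ of rank one or three.

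Pass to a subsequence for which the fibers of $L_t$ at the identity converge. Then $L_t$ converges uniformly to a subbundle $L_0$ which is parallel for $\cA_0$. By item (1), $L_0$ is a constant $\ft_0$-invariant subspace, so it is $\R O$ or $\R O \oplus \Pi_m$ for some $m$. In either case we can choose $i \in \{1,2\}$ with $\Pi_i \perp L_0$.

Write $L_t$ as the graph of $\Xi_t : G \to \mathrm{Hom}(L_0,L_0^{\perp})$, so that $\Xi_t \to 0$ uniformly. The derivative of the section $O + \Xi_t O$ along $\pi(\zeta_+)$ lies in $L_t \otimes \mathbb C$. Since $\cA_0(\pi(\zeta_+)) = 0$, this gives
\begin{align*}
t^{-1} \pi(\zeta_+) (\Xi_t O) = - \left( \cA_1(\pi(\zeta_+)) O \right)^{\perp} + o(1)
\end{align*}
uniformly on $G$. Take the Hermitian $L^2$ product with $\eta_i$. The adjoint of $\pi(\zeta_+)$ is $-\pi(\zeta_-)$, so the left side gives zero by \eqref{f:lowest}. By \eqref{f:A1} the right side tends to a nonzero multiple of $\nm{\eta_i}^2_{L^2}$. This contradicts Proposition \ref{p:kernel}(1).
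\end{proof}
\end{thm}

\begin{cor} \label{c:canonical} For small $t \neq 0$ one has $H_{\Psi_t} \neq 0$, and the canonical vector field of $\Psi_t$ is a nonzero constant multiple of the vector field induced by $\pi(v)$.
\begin{proof} If $H_{\Psi_t} = 0$, then $\mu$ is a closed and nowhere vanishing one-form on a compact simply connected manifold, which is impossible. So the canonical vector field is parallel and nonzero (\cite{IP}, \cite{KS} Theorem 8.4). The group $G_2$ fixes only one line in $\R^8$.
\end{proof}
\end{cor}

\begin{rmk} Along a path of Ricci-flat metrics with a parallel spinor on a compact manifold, the holonomy group does not change \cite{AKWW}. Theorem \ref{t:holonomy} shows that this fails in the presence of closed torsion.
\end{rmk}

\subsection{Dimension reduction} \label{ss:reduction}

\begin{lemma} \label{l:orbits} The vector field on $M$ induced by $\pi(v)$ has the following properties.
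\begin{enumerate}
\item If $\beta$ is irrational, then its generic orbit is not closed.
\item If $\beta = 1/(\ell m)$, where $m$ is a positive multiple of $(\ell^2-1)(\ell^2-4)$, then it generates a free circle action.
\item In case (2), the quotient $X_{\ell,m}$ is simply connected, $H^4(X_{\ell,m},\mathbb Z)$ has rank one, and modulo torsion $p_1(X_{\ell,m})$ is $16 \ell m$ times a generator.
\end{enumerate}
\begin{proof} The vectors $\kappa$, $v - \beta \bar{Z}_2$ and $\bar{Z}_2$ generate a three-torus which acts on $G$ with finite kernel. This implies item (1).

In case (2), the vectors $\kappa$ and $\ell m v$ generate the action of $(\lambda,\omega) \in T^2$ given by $g_i \mapsto q_i^{-1} g_i r_i$, where
\begin{align*}
(r_1,r_2,r_3) = (\lambda \omega^{2\ell m},\ \omega^{-2\ell m},\ \lambda^{-1}), \qquad (q_1,q_2,q_3) = (\lambda^{\ell} \omega^{2m},\ \omega,\ \omega^{\ell m}).
\end{align*}
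If $(\lambda,\omega)$ has a fixed point, then $r_i = q_i^{\pm 1}$ for each $i$. The third equation gives $\lambda = \omega^{\pm \ell m}$. The first then gives $\omega^{m(\ell \pm 1)(\ell \pm 2)} = 1$, and the second gives $\omega^{2 \ell m \pm 1} = 1$, for some choices of signs. The first of these exponents is nonzero and all its prime factors divide $m$. So the two exponents are coprime, and $\omega = \lambda = 1$. This proves item (2).

The quotient $X = G/T^2$ is simply connected. Up to homotopy it is the fiber product of three $S^3$-bundles over $BT^2$. Write $H^*(BT^2) = \mathbb Z[\alpha_1,\alpha_2]$, and identify characters with classes of degree two, so that
\begin{align*}
(r_i) = (\alpha_1 + 2\ell m \alpha_2,\ -2\ell m \alpha_2,\ -\alpha_1), \qquad (q_i) = (\ell \alpha_1 + 2m \alpha_2,\ \alpha_2,\ \ell m \alpha_2).
\end{align*}
The $i$-th bundle is the sphere bundle of a sum of line bundles with first Chern classes $r_i \pm q_i$. By the Gysin sequences, $H^4(X)$ is the quotient of $H^4(BT^2)$ by the classes $r_i^2 - q_i^2$. Rationally these span the same space as $\alpha_1^2$ and $\alpha_2^2$. Hence $\alpha_1 \alpha_2$ generates $H^4(X)$ modulo torsion. The bundle $TX$ is stably the sum of the six line bundles, so modulo torsion
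\begin{align*}
p_1(X) = 2 \sum_i (r_i^2 + q_i^2) = 16 \ell m\, \alpha_1 \alpha_2,
\end{align*}
as claimed.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}] Combine Proposition \ref{p:structure}, Theorem \ref{t:holonomy}, Corollary \ref{c:canonical} and items (1) and (2) of Lemma \ref{l:orbits}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:het}] Choose $\beta$ as in Lemma \ref{l:orbits}(2) and $t \neq 0$ small. Rescale so that the canonical vector field $V$ has unit length, and put $\mu = V^{\flat}$ and $F = d\mu$. By (\cite{KS} Theorem 8.7), the form $i_V \Psi_t$ descends to a $G_2$ structure on $X_{\ell,m}$ which together with $F$ solves \eqref{f:heterotic}. Since $M$ is simply connected, the circle bundle $M \to X_{\ell,m}$ has nonzero real Euler class, so $[F] \neq 0$.

Let $\hat{\N}$ be the Bismut connection on $X_{\ell,m}$. It agrees with $\N$ in horizontal directions (\cite{KS} Lemma 2.2). For an invariant horizontal vector field $Y$ one has $\N_V Y = H(V,Y,\cdot)^{\sharp} = F(Y,\cdot)^{\sharp}$. Thus on $V^{\perp}$ the connection $\N$ is the pullback of $\hat{\N}$ plus $\mu \otimes F$. A $\hat{\N}$-parallel spinor annihilated by $F$ therefore lifts to a $\N$-parallel spinor of $V^{\perp}$, and these form a one-dimensional space by Theorem \ref{t:holonomy}. The spinor which defines the $G_2$ structure is one such.

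Finally, rational Pontryagin classes are topological invariants \cite{No}. By Lemma \ref{l:orbits}(3), different values of $\ell m$ give nonhomeomorphic manifolds.
\end{proof}

\begin{ex} Take $\beta = 0$. Then $w$ is a multiple of $\bar{Z}_2$, and $V_-$ contains all of $\overline{\mathfrak{su}(2)}_2$. So $\Psi_t$ is invariant under left multiplication on the second factor, which is a free action of $SU(2)$ on $M$. It follows that for every finite subgroup $\Lambda \subset SU(2)$, the manifold $S^2 \times S^3 \times (S^3/\Lambda)$ carries a strong torsion $\Spin(7)$ structure with holonomy $G_2$.
\end{ex}

\end{document}
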